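# A short proof of the dichotomy for disjunctive linear Diophantine constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodirsky, Martin, Mamino and Mottet proved that every expansion of $(\mathbb Z;+)$ by finitely many relations first-order definable in $(\mathbb Z;+,1)$ has a constraint satisfaction problem that is in P or NP-complete. We give a short elementary proof. Instead of constructing a core, we invert the endomorphisms and work in the resulting subring of $\mathbb Q$, where the constant $1$ may be used freely. One extremal argument then replaces the analysis of formulas. The proof gives a tractability criterion that applies directly to the given structure.

## 1. Introduction

A formula is *primitive positive* (pp) if it is built from atomic formulas by conjunction and existential quantification. For a structure $\mathbb A$ with finitely many relations, $\mathrm{CSP}(\mathbb A)$ asks whether a given pp-sentence is true in $\mathbb A$. Adding finitely many pp-definable relations does not change the complexity, since their definitions can be substituted. We regard $+$ as a ternary relation.

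**Theorem 1** (Bodirsky, Martin, Mamino, Mottet [1]). *Let $\mathbb A$ be an expansion of $(\mathbb Z;+)$ by finitely many relations first-order definable in $(\mathbb Z;+,1)$. Then $\mathrm{CSP}(\mathbb A)$ is in P or NP-complete.*

### Previous work

Analogous dichotomies were proved by Feder and Vardi [4] for finite abelian groups with all coset relations, by Bodirsky, Jonsson and von Oertzen [2] for first-order expansions of $(\mathbb Q;+)$, and by Jonsson and Thapper [5] for semilinear expansions of $(\mathbb Q;+)$.

To my knowledge, the proof in [1] is the only previous proof of Theorem 1. Its hardness part has the following steps.

1. Construct a core by rewriting formulas, and choose definitions that are minimal in a four-level lexicographic order.
2. Classify the endomorphism monoids of the cores that are not NP-hard.
3. Develop "compatible", uniformly definable families of unary relations, to compensate for the missing constant $1$.
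4. Treat fully modular, unary and general relations in turn.

This takes eleven intermediate statements. It also imports the hardness theorem for non-cosets in finite abelian groups [4, Theorem 34] and the theorem on adding constants to finite cores.

### What is new

The hardness proof below consists of three lemmas, and the finite-group argument is proved within them. There are two new ingredients.

* **Localisation.** We pass from $\mathbb Z$ to the ring in which all endomorphisms of $\mathbb A$ are invertible. This removes steps 1–3.
* **An explicit Horn relaxation.** For each relation $R$ we write down a Horn relation $\widehat R\supseteq R$. Choosing a point on as few hyperplanes as possible shows that, unless the problem is NP-hard, a dilation maps $\widehat R$ into $R$. This treats all relations at once.

Several ideas are borrowed, although we prove everything we need about them.

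* The Horn algorithm is that of [1, 2].
* The pp-definability of the set of endomorphisms was observed in [1].
* Restriction to lines is used in [1, 2, 5]. Affine hulls, and the replacement of $1$ by a variable followed by rescaling, are used over $\mathbb Q$ in [5].
* Lemma 5(a,b) is a version of the Feder–Vardi theorem and uses the standard gadget $x+y+z=1$; see also [3, §1.8.1].

### Facts used

We use three classical results.

* **Quantifier elimination** [7]. Every relation first-order definable in $(\mathbb Z;+,1)$ is a Boolean combination of equations $\ell(x)=c$ and congruences $\ell(x)\equiv c\pmod k$. Here $\ell$ is a nonzero linear form with integer coefficients, $c\in\mathbb Z$ and $k\ge1$.
* **Linear Diophantine systems** [6], [9, §5.3]. In polynomial time one can decide whether a system of linear equations with integer coefficients has an integer solution. If it has, one can also compute in polynomial time an integer vector $p$ and an integer matrix $L$ such that its integer solutions are exactly the vectors $p+Lz$ with $z$ integral.
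* **Positive 1-in-3-SAT is NP-complete** [8]. The input is a list of triples of Boolean variables. The question is whether some assignment makes exactly one entry of each triple true.

## 2. The criterion

Fix $\mathbb A$ as in Theorem 1. Throughout, $R$ ranges over its relations, including $+$, and $n$ is the arity of $R$.

Fix a quantifier-free definition of each $R$. Let $\mathcal H_R$ be the finite set of affine hyperplanes of $\mathbb Q^n$ given by the equations $\ell(x)=c$ in that definition. Let $m\ge 1$ be a common multiple of all moduli in these definitions, and let $M\ge0$ bound all the numbers $|c|$. Two observations are immediate.

**(O1)** If $x,y\in\mathbb Z^n$ are congruent modulo $m$ and lie on the same members of $\mathcal H_R$, then $x\in R\iff y\in R$.

**(O2)** If $x\in\mathbb Z^n$ and $\mu$ is an integer with $|\mu|>M$, then $\mu x$ lies on the member $\ell=c$ of $\mathcal H_R$ if and only if $\ell(x)=c=0$.

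A *flat* of $R$ is an intersection of members of $\mathcal H_R$. The intersection of no members is $\mathbb Q^n$.

An *integer affine combination* is a finite sum $\sum k_iy_i$ with $k_i\in\mathbb Z$ and $\sum k_i=1$. For $Y\subseteq\mathbb Z^n$, let $\langle Y\rangle$ be the set of such combinations of points of $Y$. It is empty if $Y$ is empty, and is otherwise a coset of a subgroup of $\mathbb Z^n$. Define

$$\widehat R=\{x\in\mathbb Z^n:\ x\in F\Rightarrow x\in\langle R\cap F\rangle\ \text{ for every flat $F$ of $R$}\}.$$

Clearly $R\subseteq\widehat R\subseteq\langle R\rangle$. We prove the following statement, which implies Theorem 1.

**Theorem 2.** *If there is an integer $\lambda$ such that*

$$\lambda\widehat R\subseteq R\quad\text{for every relation $R$ of $\mathbb A$},\tag{H}$$

*then $\mathrm{CSP}(\mathbb A)$ is in P. Otherwise it is NP-complete.*

For example, let $R=\{1\}\cup(2\mathbb Z\setminus\{0\})$, with hyperplanes $\{0\}$ and $\{1\}$. Then $\widehat R=\mathbb Z\setminus\{0\}$, and $\lambda=2$ shows that $\mathrm{CSP}(\mathbb Z;+,R)$ is in P. Adding the relation $1+2\mathbb Z$ forces $\lambda$ to be odd. Then $3\lambda\notin R$, so the problem becomes NP-complete.

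## 3. The upper bounds

**Lemma 3.** *Satisfiability over $\mathbb Z$ of a list of implications $P_i\Rightarrow Q_i$ is decidable in polynomial time, where $P_i$ and $Q_i$ are possibly empty systems of linear equations with integer coefficients.*

*Proof.* Start with the empty system $\Sigma$ and repeat the following step. If $\Sigma$ has no integer solution, reject. Otherwise, parametrise its integer solutions as $p+Lz$. If there is an unused index $i$ such that $P_i$ holds identically in $z$, add $Q_i$ to $\Sigma$ and mark $i$ as used. If there is no such index, accept.

Each index is used at most once and $\Sigma$ consists of input equations, so this takes polynomial time. Every solution of the input satisfies $\Sigma$ at every stage, so rejection is correct.

On acceptance, each unused $P_i$ contains an equation that becomes $f_i(z)=0$ for a nonzero polynomial $f_i$. Choose an integer point $z$ at which $\prod f_i$ does not vanish. Then $p+Lz$ falsifies every unused premise and satisfies every used conclusion, so it solves the input. ∎

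**Tractability under (H).** Since $R\subseteq\widehat R$ and $\lambda\widehat R\subseteq R$, replacing every $R$ by $\widehat R$ does not affect the satisfiability of an instance. Subgroups of $\mathbb Z^n$ are finitely generated. Hence each condition $x\in\langle R\cap F\rangle$ can be written either as $0=1$ or as a fixed system $x=p+Lz$ with fresh variables $z$. Lemma 3 now applies.

**Membership in NP.** By (O1), each $R$ is a fixed finite union of cells, where a cell is specified by a residue $r$ of $x$ modulo $m$ and by the set of members of $\mathcal H_R$ containing $x$. A cell is described by conditions of the forms $x=r+mz$, $\ \ell(x)=c$, and $\ell(x)=c\Rightarrow 0=1$. Guess a cell for each constraint and apply Lemma 3.

## 4. The lower bound

Assume from now on that $\mathrm{CSP}(\mathbb A)$ is not NP-hard. We must find $\lambda$ satisfying (H). Let

$$E=\{\lambda\in\mathbb Z:\ \lambda R\subseteq R\text{ for all }R\}.$$

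This set contains $1$ and is closed under multiplication. If $0\in E$, then $\lambda=0$ satisfies (H), because $\widehat R$ is empty whenever $R$ is. So assume $0\notin E$.

### 4.1 Inverting the endomorphisms

For $x\in\mathbb Z^n$ put

$$\Lambda(R,x)=\{\lambda\in\mathbb Z:\ \lambda x\in R\}.$$

This set is pp-definable in $\mathbb A$, since multiplication by a fixed integer is pp-definable from $+$. By (O1) and (O2), for $|\lambda|>M$ membership of $\lambda$ in $\Lambda(R,x)$ depends only on $\lambda\bmod m$. As $m$ and $M$ do not depend on $R$ or $x$, *there are only finitely many distinct sets $\Lambda(R,x)$*. Thus

$$E=\bigcap_R\ \bigcap_{x\in R}\Lambda(R,x)$$

is a finite intersection, and so $E$ is pp-definable in $\mathbb A$.

Now put

$$D=\{x/\lambda:\ x\in\mathbb Z,\ \lambda\in E\},\qquad R'=\{x/\lambda:\ x\in R,\ \lambda\in E\}.$$

Then $D$ is a subring of $\mathbb Q$, we have $R\subseteq R'\subseteq D^n$, and $+'$ is the addition of $D$. Let $\mathbb B$ be the structure on $D$ whose relations are all the $R'$ together with $\{1\}$.

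**Lemma 4.** *$\mathrm{CSP}(\mathbb B)$ reduces in polynomial time to $\mathrm{CSP}(\mathbb A)$.*

*Proof.* Given an instance, add a new variable $u$ with the constraint $u\in E$. Replace each $R'$ by $R$, and each constraint $v=1$ by $v=u$. Dividing a solution of the new instance by the value of $u$ gives a solution of the old one.

Conversely, take a solution of the old instance. Each of its values is carried into $\mathbb Z$ by some factor from $E$. Each tuple constrained to lie in $R'$ is carried into $R$ by some factor from $E$. Set $u$ to the product of these finitely many factors, and multiply the solution by $u$. This solves the new instance. ∎

### 4.2 Definable sets

From now on, *definable* means pp-definable in $\mathbb B$. Every linear equation with rational coefficients and constant term defines a definable relation on $D$: clear denominators and use $+$ and $1$. For an integer $q\geq1$, the congruence $x-y\in qD$ is definable too.

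A *residue ring* is a ring $K=D/qD$ with $q\ge1$ an integer. The image of $\mathbb Z$ in $K$ is finite. Each $\lambda\in E$ is therefore a unit of finite order in $K$, and its inverse is one of its powers. Hence $\mathbb Z$ maps onto $K$, and $K\cong\mathbb Z/k\mathbb Z$ for some $k\ge1$. Quotients of residue rings are again residue rings.

Call a subset of $K^n$ definable if its preimage in $D^n$ is definable. The image in $K^n$ of a definable set $X\subseteq D^n$ is definable, since its preimage is $X+qD^n$. Any pp-formula over $K$ built from definable sets and linear equations gives a definable set, as one sees by lifting the equations to congruences over $D$.

In particular, over $D$ or over $K$, if $X$ is definable and $a,b\in X$, then

$$X_{a,b}=\{t:\ a+t(b-a)\in X\}$$

is definable and contains $0$ and $1$.

By Lemma 4, $\mathrm{CSP}(\mathbb B)$ is not NP-hard. We use only the following consequence.

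**(∗)** If $U,V$ are disjoint nonempty subsets of $D$, or of a residue ring, then the relation "one of $x,y,z$ lies in $U$ and the other two lie in $V$" is not definable.

Indeed, this relation, or its preimage in $D^3$, encodes positive 1-in-3-SAT with $U$ as true and $V$ as false.

**Lemma 5.** *Let $K$ be a residue ring.*

*(a) The only definable subset of $K$ containing $0$ and $1$ is $K$.*

*(b) Every definable set $X\subseteq K^n$ is closed under integer affine combinations.*

*(c) Every definable set $S\subseteq D$ containing $0$ and $1$ contains infinitely many elements of $mD$.*

*Proof.* (a) We use induction on $|K|$. The claim is trivial for $|K|\le2$, so let $|K|\geq3$. Since $K$ is finite, it has a smallest definable subset $I$ containing $0$ and $1$. By induction, $I$ maps onto every proper quotient of $K$. That is,

$$I+J=K\quad\text{for every nonzero ideal $J$ of $K$}.\tag{1}$$

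If $I=\{0,1\}$, then the formula $x,y,z\in I\wedge x+y+z=1$ contradicts (∗). So pick $a\in I\setminus\{0,1\}$ and put $b=1-a$. Both $a$ and $b$ are nonzero. For $x,y\in I$, minimality gives $I\subseteq I_{y,x}$, so $ax+by\in I$. Thus

$$aI+bI\subseteq I.\tag{2}$$

Suppose $a$ is a unit. By (2) we have $aI\subseteq I$, so $aI=I$ by finiteness. Now (2) gives $I+b\subseteq I$. Iterating this and using (1), we get $I\supseteq I+bK=K$. The case where $b$ is a unit is symmetric.

If neither is a unit, then both have nonzero annihilators. Applying (1) to these annihilators gives $aI=aK$ and $bI=bK$. By (2), $I\supseteq aK+bK=K$.

(b) It suffices to show that $a,b,c\in X$ implies $b+c-a\in X$, since then $X$ is empty or a coset. The definable set

$$T=\{(s,t)\in K^2:\ a+s(b-a)+t(c-a)\in X\}$$

contains $(0,0)$, $(1,0)$ and $(0,1)$. We need $(1,1)\in T$.

For $u,v\in T$, part (a) gives $-1\in T_{u,v}$, that is, $2u-v\in T$. So $T$ is invariant under reflection in each of its points. Composing two reflections shows that $T$ is invariant under translation by $(2,0)$ and by $(0,2)$.

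If $(1,1)\notin T$, it follows that $|K|$ is even and that $T$ consists exactly of the pairs that are not both odd. Then the formula

$$(x,y)\in T\ \wedge\ \exists w\ (x+y+z=1+2w)$$

says that exactly one of $x,y,z$ is odd. This contradicts (∗).

(c) Suppose $mD\ne D$. For each $j\ge1$, part (a) applied to $D/m^{j+1}D$ gives an element of $S$ congruent to $m^j$ modulo $m^{j+1}D$. This element lies in $m^jD\setminus m^{j+1}D$. The elements obtained are therefore distinct members of $mD$.

Suppose $mD=D$. We need only show that $S$ is infinite. If it is finite, let $a<b$ be its two smallest elements. Then the formula $x,y,z\in S\wedge x+y+z=2a+b$ says that one variable equals $b$ and the other two equal $a$. This contradicts (∗). ∎

### 4.3 A point on the fewest hyperplanes

**Lemma 6.** *For every $R$ and every $x\in\widehat R$ there is $\lambda\in E$ with $\lambda x\in R$.*

*Proof.* In this proof, "hyperplane" means a member of $\mathcal H_R$. Let $F$ be the intersection of the hyperplanes through $x$, and let $X=R'\cap F$. This set is definable and contains $R\cap F$. Since $x\in\widehat R$, the point $x$ is an integer affine combination of points of $X$.

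By Lemma 5(b), applied to the image of $X$ in $(D/mD)^n$, there is $a\in X$ with $a-x\in mD^n$. Choose such an $a$ lying on as few hyperplanes as possible.

*We claim that $a$ and $x$ lie on the same hyperplanes.* Every hyperplane through $x$ contains $a$, because $a\in F$. Suppose that some hyperplane $H$ contains $a$ but not $x$. Since $x$ is an affine combination of points of $X$, there is $b\in X\setminus H$.

By Lemma 5(c), applied to $X_{a,b}$, the line through $a$ and $b$ contains infinitely many points of $X$ congruent to $a$, and hence to $x$, modulo $mD^n$. This line meets $H$ in just one point, and it meets each hyperplane not containing $a$ in at most one point. So one of those infinitely many points avoids both $H$ and every hyperplane that $a$ avoids. This contradicts the choice of $a$ and proves the claim.

It remains to clear denominators. If $E\subseteq\{1,-1\}$, then $D=\mathbb Z$ and $R'=R$. In this case (O1) gives $x\in R$, and we take $\lambda=1$.

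Otherwise, by taking powers we find $\mu\in E$ with $|\mu|>M$. Since $a\in R'$ and $a-x\in mD^n$, there is $\nu\in E$ with $\nu a\in R$ and $\nu(a-x)\in m\mathbb Z^n$. Put $\lambda=\mu\nu$. Then $\lambda a\in R$, and $\lambda a\equiv\lambda x\pmod m$. By the claim and by (O2), applied to the integer points $\nu a$ and $\nu x$, the points $\lambda a$ and $\lambda x$ lie on the same hyperplanes, namely those containing both $x$ and the origin. So $\lambda x\in R$ by (O1). ∎

**Proof of Theorem 2.** By Lemma 6, each of the finitely many distinct sets $\Lambda(R,x)$ with $x\in\widehat R$ contains an element of $E$. Choose one such element from each set, and let $\lambda$ be their product. Every $\Lambda(R,x)$ is closed under multiplication by elements of $E$, so $\lambda$ lies in all these sets. This is (H).

Hence, if no integer satisfies (H), then $\mathrm{CSP}(\mathbb A)$ is NP-hard. Together with Section 3, this proves Theorem 2, and with it Theorem 1. ∎

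## 5. The Horn classification of cores

The finer statement of [1] also follows. There, $\mathbb A$ is called a *core* if all its endomorphisms are embeddings. A relation is *Horn* if it is defined by a conjunction of implications, each having a system of linear equations as its premise and an equation or a congruence as its conclusion.

**Corollary 7** ([1]). *Let $\mathbb A$ as in Theorem 1 be a core. Then $\mathrm{CSP}(\mathbb A)$ is in P if all its relations are Horn, and is NP-complete otherwise.*

*Proof.* The first part follows from Lemma 3, after writing each congruence as an equation with a fresh variable.

For the second part, by Theorem 2 it suffices to show that (H) makes every relation Horn. If $\lambda$ satisfies (H), then $x\mapsto\lambda x$ is an endomorphism, and hence an embedding. So $\lambda\widehat R\subseteq R$ gives $\widehat R=R$. By the Smith normal form, every coset in $\mathbb Z^n$ is defined by a conjunction of equations and congruences. Therefore $\widehat R$ is Horn. ∎
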